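\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Boundaries of Odd Period Components]{Boundaries of Odd Period Components: From Multicorns to Anti-Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukherjee, Nakane and Schleicher proved that every odd period hyperbolic component of the multicorn of degree $d$ is a topological $(d+1)$-gon. We extend this theorem to any number of critical points, each attracted by its own cycle of odd period. For antiholomorphic polynomials, the closure of such a component is naturally homeomorphic to a product of filled hypocycloids. For antiholomorphic rational maps, some faces of this product may be missing, and we determine exactly which. In both cases we find the real-analytic type of the closure at every boundary point: up to a Euclidean factor, it is a product of spaces of polynomials with only real roots. In particular, all parabolic cusps of the multicorns are ordinary cusps, and the Ecalle height parametrization of every parabolic arc is non-singular, as conjectured by Mukherjee.
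\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{anti-rational map} is a map $f=\ov p$, where $p$ is a rational map. If $p$ is a polynomial, then $f$ is an \emph{anti-polynomial}. The best understood family is $f_c(z)=\bar z^d+c$, whose connectedness locus is the \emph{multicorn} $\mathcal M_d^*$. We work with the families obtained by prescribing arbitrary critical multiplicities.

\begin{definition}[Odd Components]
Fix integers $D,d_1,\dots,d_n\ge2$. In the \emph{polynomial case}, $\hat\A$ is the space of anti-polynomials of degree $D$ whose finite critical points are distinct marked points $\omega_1,\dots,\omega_n$ of local degrees $d_1,\dots,d_n$. In the \emph{rational case}, $\hat\A$ is the analogous space of anti-rational maps, with all critical points marked. The family $\A\subset\hat\A$ is given by the normalization
\[
\omega_1=0,\qquad f(z)=c+\bar z^{d_1}+O(|z|^{d_1+1})\quad\text{for some }c\in\C,
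\]
together with $\omega_n=\infty$ in the rational case. An \emph{odd component} is a connected component of the set of maps in $\A$ with $n$ attracting cycles of odd period (not counting $\infty$ in the polynomial case).
\end{definition}

The family $\A$ is a real-analytic manifold of dimension $2n$, and closures of components are taken in $\A$. In an odd component, each $\omega_i$ lies in the immediate basin of its own cycle, whose period we call $k_i$. In the polynomial case with $n=1$, the family is $\{f_c\}$, and the odd components are all the odd period hyperbolic components of $\mathcal M^*_d$.

Nakane and Schleicher \cite{NS} parametrized these components of $\mathcal M_d^*$ by the conformal position of the critical value. Mukherjee, Nakane and Schleicher \cite[Theorem 1.2]{MNS} then showed that each of them is bounded by a Jordan curve made of $d+1$ parabolic arcs and $d+1$ parabolic cusps. Inou and Mukherjee \cite[Theorem 6.3]{IM} proved that straightening maps are homeomorphisms on the closures of such components. Similar descriptions are known in other families with two real parameters \cite{BMMS,LM}. In higher dimensions, Lodge, Luo and Mukherjee \cite{LLM} studied the boundedness and the mutual contacts of deformation spaces of critically fixed anti-rational maps, and suggested that their boundaries are stratified.

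Our purpose is to describe the closure of every odd component, both globally and locally. The global model is built from the filled hypocycloids
\[
\Delta_d=\gamma_d(\ov\D),\qquad \gamma_d(z)=\frac{dz-\bar z^d}{d+1}.
\]
The set $\Delta_d$ is a closed topological disk. Its boundary consists of $d+1$ \emph{vertices}, the roots of $w^{d+1}=-1$, and $d+1$ open \emph{sides} $E_0,\dots,E_d$. Put $\Delta=\Delta_{d_1}\times\dots\times\Delta_{d_n}$. A \emph{face} of $\Delta$ is a product in which each factor is an interior, a side or a vertex. Let $U_i(f)$ be the Fatou component containing $\omega_i$. In Section \ref{SecModel}, we record the conformal position of $f^{\circ k_i}(\omega_i)$ in $U_i(f)$ by a number $\chi_i(f)$. This defines the \emph{critical value map} $\chi=(\chi_1,\dots,\chi_n)$ of an odd component.

\begin{theorem}[Odd Components of Anti-Polynomials]\label{ThmPoly}
For every odd component $H$ of anti-polynomials, $\chi$ extends to a homeomorphism from $\ov H$ onto $\Delta$. For $g\in\ov H$, the points $\omega_i$ lie in distinct cycles of Fatou components. The component $U_i(g)$ is attracting, parabolic of odd period, or parabolic of even period, according as $\chi_i(g)$ is an interior point, a point of a side, or a vertex.
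\end{theorem}

The case $n=1$ gives \cite[Theorem 1.2]{MNS}. Our proof uses neither parameter rays nor orbit portraits, and so it also applies to anti-rational maps.

For these maps, the answer depends on how the periodic Fatou components touch. Let $f\in H$, and let $a_i$ be the attracting point in $U_i(f)$. The return map has $d_i+1$ fixed points on the ideal boundary of $U_i(f)$. They correspond to the sides $E_j$, and they determine repelling points $x_{i,j}\in\partial U_i(f)$, not necessarily distinct.

\begin{definition}[Touching Graph]
The \emph{touching graph} $\Gamma$ of $H$ has one edge, labeled $(i,j)$, from $f^{\circ l}(a_i)$ to $f^{\circ l}(x_{i,j})$ for each $i$, $j$ and $0\le l<k_i$. For a face $F=F_1\times\dots\times F_n$, let $\Gamma_F$ be the union of the edges whose label satisfies $F_i\subset\ov{E_j}$.
\end{definition}

\begin{theorem}[Odd Components of Anti-Rational Maps]\label{ThmRat}
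For every odd component $H$ of anti-rational maps, $\chi$ extends to a homeomorphism from $\ov H$ onto the union of those faces $F$ of $\Delta$ for which $\Gamma_F$ is a forest. The dynamics on each face is as in Theorem \ref{ThmPoly}. A sequence in $H$ whose image under $\chi$ converges to a point of any other face diverges in the moduli space of anti-rational maps of degree $D$.
\end{theorem}

For example, the closure of the component of $\bar z^2$ among quadratic anti-rational maps is a product of two deltoids with three of its nine vertices removed. The theorem also stratifies the whole boundary of the components studied in \cite{LLM}, when all critical points are simple.

We turn to the local geometry. Let $\Pi_q\subset\R^q$ be the set of real polynomials $x^{q+1}+b_{q-1}x^{q-1}+\dots+b_0$ that have only real roots. Thus $\Pi_1$ is a half-line, $\Pi_2=\{4b_1^3+27b_0^2\le0\}$ is the inside of an ordinary cusp, and $\Pi_3$ is the pyramid of the swallowtail.

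\begin{theorem}[Singularities of the Boundary]\label{ThmLocal}
Let $H$ be an odd component, in either case, and let $g\in\partial H$ with $\chi(g)$ in the face $F$. Then $\Gamma_F$ is a disjoint union of paths, one for each parabolic periodic point of $g$, and the length of a path is the number of petals at its point. If $q_1,\dots,q_r$ are these numbers, one for each parabolic cycle, then there are real-analytic coordinates on $\A$ centered at $g$ in which
\[
\ov H=\Pi_{q_1}\times\dots\times\Pi_{q_r}\times\R^{2n-q_1-\dots-q_r}.
\]
Every $\Pi_q$ occurs, already for anti-polynomials.
\end{theorem}

This also strengthens \cite[Theorem 1.2]{MNS} in its own setting. There, a cusp is by definition a parameter with two petals, and the smoothness of the arcs is left open (see the remark after \cite[Theorem 3.2]{MNS}). Mukherjee \cite{Mu} proved that the critical Ecalle height parametrization of an arc has at most finitely many singular points, and conjectured that it has none. For period one, Rousseau \cite[Proposition 6.1]{Ro} checked by computation that the family $f_c$ unfolds its parabolic points generically.

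\begin{corollary}[Smooth Arcs and Ordinary Cusps]\label{CorMulti}
The boundary of every odd period hyperbolic component of $\mathcal M_d^*$ is a regular real-analytic curve, except for exactly $d+1$ ordinary cusps, which point outwards. The critical Ecalle height parametrization of every parabolic arc has nowhere vanishing derivative.
\end{corollary}

In Section \ref{SecIndiff}, a count of petals shows that periodic points can collide only along a real line, with attracting and repelling points alternating. In Section \ref{SecTrans}, we prove that $\A$ unfolds all these collisions transversally. This adapts the method of quadratic differentials due to Thurston and Epstein \cite{Ep}; compare \cite{Le,LSvS} for holomorphic transversality results. Sections \ref{SecModel} and \ref{SecBdy} pass from the local to the global picture. Section \ref{SecRat} determines the faces that occur in the rational case, using a compactness theorem of Cui and Tan \cite{CT}. The forest condition is the counterpart of the separation obstruction to pinching found by Tan \cite{Ta}. We do not treat components with an attracting cycle of even period, or with two critical points in one basin.

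\section{Indifferent Dynamics on the Boundary}\label{SecIndiff}

We use the local theory of parabolic points as in \cite{Mi1}, and the following classical consequence of Riemann's existence theorem (see \cite{Le}). The maps $p$ with $\ov p\in\hat\A$ form a complex manifold, on which the $n$ critical values define a submersion. Locally, its fibers are the orbits of precomposition by M\"obius maps (affine maps in the polynomial case). In particular, the critical values are local coordinates on $\A$.

A map in $\hat\A$, with $f(\omega_1)\ne\omega_n$ in the rational case, is conjugated into $\A$ by exactly $d_1+1$ M\"obius (respectively, affine) maps. Locally, these depend real-analytically on $f$.

The first lemma is a simple form of Rousseau's preparation \cite[\S2]{Ro}. We include a proof, since we cannot assume that our unfolding is generic.

\begin{lemma}[Real Preparation]\label{LemPrep}
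Let $z_0$ be an indifferent periodic point of odd period $k$ of an anti-rational map $g$ of degree $D\geq 2$. For $f$ near $g$, there is a holomorphic coordinate $x$ near $z_0$ in which
\[
f^{\circ2k}(x)=x+P_f(x)u_f(x),\qquad P_f(x)=x^{q+1}+b_{q-1}(f)x^{q-1}+\dots+b_0(f).
\]
The coordinate, $P_f$ and $u_f$ depend real-analytically on $f$. The $b_l(f)$ are real and vanish at $g$, the number $u_g(0)$ is real and non-zero, and $g^{\circ k}(x)=\bar x+O(|x|^2)$. The fixed points of $f^{\circ k}$ near $z_0$ are the real roots of $P_f$.
\end{lemma}

\begin{proof}
Start with a coordinate in which $g^{\circ k}(z)=\bar z+O(|z|^2)$. By the Implicit Function Theorem, the equation $\im(f^{\circ k}(z)-z)=0$ defines a real-analytic curve $\zeta(x)=x+iy_f(x)$, with $y_g(x)=O(x^2)$. The function $\psi(x)=f^{\circ k}(\zeta(x))-\zeta(x)$ is real, and its real zeros give the fixed points of $f^{\circ k}$.

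Extend $\zeta$ and $\psi$ holomorphically. Write $f^{\circ k}(z)=h(\bar z)$, and use the notation $h^*(z)=\ov{h(\bar z)}$. Then $h\circ\zeta^*=\zeta+\psi$ and $h^*\circ\zeta=\zeta^*+\psi$. Since $f^{\circ2k}=h\circ h^*$, we obtain
\[
f^{\circ 2k}\circ\zeta-\zeta=h(\zeta^*+\psi)-h(\zeta^*)+\psi .
\]
This is $\psi$ times a function with value $2$ at $(f,x)=(g,0)$. The same is therefore true of $\zeta^{-1}\circ f^{\circ2k}\circ\zeta(x)-x$. Now apply the real Weierstrass preparation theorem to $\psi$, and center the polynomial by a real translation.
\end{proof}

Here $q$ is the number of petals at $z_0$. Each of the two real directions is either attracting or repelling. Let $s\in\{0,1,2\}$ be the number of attracting ones. The map $g^{\circ k}$ fixes these $s$ directions and exchanges the other attracting directions in pairs. So the cycle of $z_0$ carries $(q+s)/2$ cycles of Fatou components: $s$ of period $k$, and the rest of period $2k$.

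\begin{lemma}[Collisions Are Real]\label{LemCount}
Let $f_m\to g$ be anti-rational maps of degree $D$. Suppose that each $f_m$ has exactly $N$ distinct critical points, and $N$ attracting cycles whose periods are odd and independent of $m$.
\begin{enumerate}
\item The map $g$ has $N$ distinct critical points and $N$ cycles of attracting or parabolic Fatou components, each containing one critical point.
\item Every parabolic cycle of $g$ has odd period and is a limit of attracting cycles along a subsequence. For large $m$, its polynomial $P_{f_m}$ has $q+1$ distinct real roots.
\item Conversely, let $f$ be close to $g$, and suppose that for every parabolic cycle of $g$ the polynomial $P_f$ has $q+1$ distinct real roots. Then $f$ has $N$ attracting cycles of odd period.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to argue along an arbitrary subsequence for which the $N$ cycles converge. Each limit is an attracting or indifferent cycle of odd period. An attracting limit comes from only one of the $N$ cycles.

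Let $z_0$ belong to an indifferent limit, of period $k$. All iterates of $g^{\circ2k}$ have multiplicity $q+1$ at $z_0$. So the attracting points that converge to $z_0$ are fixed by $f_m^{\circ2k}$. Having odd period, they are fixed by $f_m^{\circ k}$, and are real roots of $P=P_{f_m}$. Let $e\ge1$ be their number; they belong to $e$ different cycles.

Let $\epsilon$ be the sign of $u_g(0)$. At a real root, the multiplier $1+P'u$ of $f_m^{\circ 2k}$ is real and close to $1$. Hence the root is attracting if and only if $\epsilon P'<0$ there. There is another root between any two attracting roots. There is also a root beyond the outermost attracting root in each repelling real direction. Thus
\begin{equation}\label{EqCount}
q+1\ge e+(e-1)+(2-s),\qquad\text{that is,}\qquad e\le (q+s)/2 .
\end{equation}

Summing over the limit cycles, we find at least $N$ cycles of attracting or parabolic Fatou components of $g$. Each contains a critical point, and $g$ has at most $N$ distinct critical points. This proves (1). It also shows that $g$ has no further parabolic cycles, and that equality holds in \eqref{EqCount}. Then we have found $q+1$ distinct real roots, which proves (2).

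In (3), the sign of $P_f'$ alternates along the roots, so exactly $(q+s)/2$ of them are attracting. The same count gives $N$ attracting cycles.
\end{proof}

The lemma applies to sequences in an odd component $H$, with $N=n$ in the rational case and $N=n+1$ in the polynomial case.

\begin{corollary}[Convergence in Moduli Space]\label{CorCompact}
If M\"obius conjugates of maps $f_m\in H$ converge to a map of degree $D$, then a subsequence of $(f_m)$ converges in $\A$. In the polynomial case, $\ov H$ is compact.
\end{corollary}

\begin{proof}
By Lemma \ref{LemCount}, the marked critical points have distinct limits along a subsequence, and none of these maps to another. So the normalizing conjugacies stay bounded.

A monic centered conjugate of an anti-polynomial in $H$ has a connected filled-in Julia set of capacity $1$, hence of diameter at most $4$. This set contains the critical points and values, and the critical points have barycenter $0$. So the coefficients are bounded, and the first statement applies.
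\end{proof}

\section{Transversality}\label{SecTrans}

Fix $g=\ov p\in\partial H$. Choose a point on each of its parabolic cycles, let $q_1,\dots,q_r$ be the numbers of petals, and put $\nu(g)=q_1+\dots+q_r$. The coefficients of the $r$ polynomials of Lemma \ref{LemPrep} define a real-analytic map $\Theta$ from a neighborhood of $g$ to $\R^{\nu(g)}$.

\begin{theorem}[Generic Unfolding]\label{ThmTrans}
The restriction of $\Theta$ to $\A$ is a submersion at $g$.
\end{theorem}

\begin{proof}
The map $\Theta$ vanishes on the conjugates of $g$ near $g$, and paths in $\hat\A$ through $g$ can be conjugated smoothly into $\A$. So it suffices to work in $\hat\A$.

For vector fields $\eta$ and quadratic differentials $Q$, put
\[
g^*\eta=\ov{\eta\circ g}\,/p',\qquad g^*Q=\ov{Q\circ g}\,(p')^2,
\]
and let $g_*Q$ be the sum of the pull-backs by the inverse branches of $g$. For the germ of $g$ at any point $z$, critical or not, we have
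\begin{equation}\label{EqRes}
\Res_z(Q\cdot g^*\eta)=\ov{\Res_{g(z)}(g_*Q\cdot\eta)} .
\end{equation}

We represent a tangent vector $\dot p$ to $\hat\A$ by the meromorphic vector field $\xi=\dot p/p'$. These fields form a complex vector space $\mathcal T$. They have poles only at the $\omega_i$, and they vanish at $\infty$ in the polynomial case. The description of $\hat\A$ gives two facts.
\begin{itemize}
\item[(a)] $\mathcal T$ contains all holomorphic vector fields on the sphere (in the polynomial case, all those vanishing at $\infty$).
\item[(b)] For any holomorphic germs $\eta_i$ at $v_i=g(\omega_i)$, there is $\xi\in\mathcal T$ such that each $\xi-g^*\eta_i$ is holomorphic at $\omega_i$.
\end{itemize}

\emph{Step 1: the derivative of $\Theta$.} Let $Z$ be the set of parabolic periodic points. Let $\mathcal J$ be the direct sum, over $z\in Z$, of the spaces of germs of vector fields at $z$ modulo those vanishing to order $q$, where $q$ is the number of petals at $z$. The operator $g^*$ acts antilinearly on $\mathcal J$. On the summands of a cycle of period $k$ we have $(g^*)^{2k}=\mathrm{id}$, and $(g^*)^k$ is an antilinear involution of each summand. So the average $\pi$ of the powers of $g^*$ is a real-linear projection of rank $\nu(g)$.

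Consider one of the chosen points, and put $G=g^{\circ2k}$. In a fixed coordinate, the variation of $G$ is $G'\sum_{l<2k}(g^*)^l\xi$. The variation of the coordinate $x$ adds a term $\eta\circ G-G'\eta$, which is $O(x^q)$. Since $G'=1+O(x^q)$, we get
\[
u_g\dot P\equiv 2k\,\pi(\xi)\pmod{x^q}.
\]
As $\deg\dot P<q$, the maps $D\Theta$ and $\pi|_{\mathcal T}$ have the same kernel, and hence the same rank.

\emph{Step 2: an invariant differential.} Suppose that this rank is less than $\nu(g)$. Then there is a non-zero real functional $L$ on $\mathcal J$ with $L\circ g^*=L$ and $L(\mathcal T)=0$. Write
\[
L(\eta)=\re\sum_{z\in Z}\Res_z(Q_0\cdot\eta),
\]
where $Q_0$ is a collection of polar parts of quadratic differentials, of order at most $q$ at each point. By \eqref{EqRes}, these polar parts are invariant along $Z$. Since $\mathcal T$ is a complex space, the sum of residues itself vanishes for all $\xi\in\mathcal T$.

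Note that $\infty\notin Z$, and let $Q$ be the sum of the polar parts in the coordinate $z$. By (a), $Q$ is holomorphic at $\infty$ in the rational case, and has at most a simple pole there in the polynomial case. The Residue Theorem now gives
\[
\sum_i\Res_{\omega_i}(Q\cdot\xi)=0\qquad\text{for all }\xi\in\mathcal T .
\]
By Lemma \ref{LemCount}, the $v_i$ are distinct points of the Fatou set. The differential $g_*Q$ has at most simple poles at these points, and by (b) and \eqref{EqRes} it has none. Along $Z$, it has the same polar parts as $Q$. So $g_*Q-Q$ has at most one simple pole on the sphere, and therefore $g_*Q=Q$.

\emph{Step 3: contraction.} Let $R$ be an iterate of $g$ whose order is a multiple of all the numbers $2k$. Then $R_*Q=Q$, so $R_*|Q|\ge|Q|$. Let $V$ be the union of the disks of radius $\delta$ about the points of $Z$, and let $\Omega=\hat\C\setminus R(V)$. Since $R^{-1}(\Omega)\subset\hat\C\setminus V$, we have
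\[
\int_\Omega\bigl(R_*|Q|-|Q|\bigr)\le\int_{\hat\C\setminus V}|Q|-\int_\Omega|Q|\le\int_{R(V)\setminus V}|Q| .
\]
Near a point with $q$ petals, $R(V)\setminus V$ has area $O(\delta^{q+2})$, and $|Q|=O(\delta^{-q})$ on it. Letting $\delta\to0$, we find $R_*|Q|=|Q|$.

By the equality case of the triangle inequality, the meromorphic function $R^*Q/Q$ is positive almost everywhere, and so it is a non-zero constant. But $Z$ contains no critical value of $R$, so $R^*Q$ has more poles in the Julia set than $Q$. This is a contradiction.
\end{proof}

The $q$ \emph{gaps} between consecutive roots define a homeomorphism from $\Pi_q$ onto $[0,\infty)^q$.

\begin{corollary}[Local Model]\label{CorModel}
Near $g$, the set $\ov H$ equals $\Theta^{-1}(\Pi_{q_1}\times\dots\times\Pi_{q_r})$, and $H$ is the subset where all gaps are positive. In particular, $g$ has arbitrarily small neighborhoods whose intersection with $H$ is connected. For $f\in\ov H$ near $g$, the number $\nu(f)$ is the number of vanishing gaps.
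\end{corollary}

\begin{proof}
Complete $\Theta$ to a system of coordinates. Take a product neighborhood in which the $r$ polynomials are restricted only by a small bound on the moduli of their roots. The subset where all roots are real and simple is connected. It contains the nearby points of $H$ by Lemma \ref{LemCount}(2), so it is contained in $H$ by Lemma \ref{LemCount}(3).

The parabolic cycles of a nearby $f\in\ov H$ are limits of attracting cycles. So they are given by the multiple roots of these polynomials, and a root of multiplicity $\mu$ has $\mu-1$ petals.
\end{proof}

\section{Hypocycloids and the Critical Value Map}\label{SecModel}

Our models for the return maps are the anti-Blaschke products
\[
B_w(z)=\frac{\bar z^d+w}{1+\bar w\bar z^d},\qquad w\in\D .
\]
Since $B_w$ is a decreasing covering of the circle, it has exactly $d+1$ fixed points there, and they move continuously with $w$. The roots of $z^{d+1}=-1$ cut the circle into open arcs $I_j\ni e^{2\pi ij/(d+1)}$. The map $\gamma_d$ is injective on $\ov\D$, because $|z^d-z'^d|<d|z-z'|$ for distinct $z,z'\in\ov\D$. The sides of $\Delta_d$ are $E_j=\gamma_d(I_j)$, and $\Delta_d$ meets the unit circle only at its vertices. The next lemma is an antiholomorphic analog of the epicycloid description in \cite{CFY}.

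\begin{lemma}[The Model Family]\label{LemBlaschke}
The map $B_w$ has one fixed point $x_j=x_j(w)$ in each $I_j$. With $\lambda_j=\lambda_j(w)=|\bar\partial B_w(x_j)|$, we have
\begin{equation}\label{EqHypo}
w=\frac{dx_j-\lambda_j\bar x_j^{\,d}}{d+\lambda_j}.
\end{equation}
Moreover, $\lambda_j(w)=1$ if and only if $w\in E_j$, and $B_w$ has a fixed point in $\D$ if and only if $w\in\inte\Delta_d$.
\end{lemma}

\begin{proof}
For $|z|=1$, a direct computation gives
\begin{equation}\label{EqChord}
d\,(B_w(z)-w)=|\bar\partial B_w(z)|\,(\bar z^d+w).
\end{equation}
So no root of $z^{d+1}=-1$ is ever fixed, and the position of the fixed points follows by continuity from $w=0$. Equation \eqref{EqHypo} follows too. Conversely, \eqref{EqChord} says that $B_w(z)$ is the other end of the chord from $-\bar z^d$ through $w$. For $w=\gamma_d(z)$ with $z\in I_j$, this end is $z$, and then $\lambda_j=1$.

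Since $\lambda_j(0)=d$, all the $\lambda_j$ exceed $1$ on $\inte\Delta_d$. The region between $E_j$ and $I_j$ contains the points $te^{2\pi ij/(d+1)}$ with $t$ near $1$, where $\lambda_j=d(1-t)/(1+t)$. So $\lambda_j<1$ on this region. Finally, the Denjoy--Wolff point of $B_w^{\circ2}$ is fixed by $B_w$, so it lies in $\D$ if and only if all the $\lambda_j$ exceed $1$.
\end{proof}

Let $f\in\ov H$. The cycle of $U_i(f)$ contains a single critical point. Pulling back a small invariant disk or a petal, we see that $U_i(f)$ is simply connected, and that its return map is unicritical of degree $d_i$.

\begin{definition}[Charts]
If $U_i(f)$ has odd period, a \emph{chart with parameter $w$} is a conformal map $\phi\colon\D\to U_i(f)$ that conjugates $B_w$ (with $d=d_i$) to the return map. We then put $\kappa_i(f)=w^{d_i+1}$. If $U_i(f)$ has even period, we put $\kappa_i(f)=-1$.
\end{definition}

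In the odd case, exactly $d_i+1$ of the Riemann maps with $\phi(0)=\omega_i$ are charts. They, and their parameters, differ by the $(d_i+1)$-th roots of unity. So $\kappa_i$ is well defined.

\begin{lemma}[Continuity Up To the Boundary]\label{LemCont}
If $f_m\in H$ and $f_m\to g\in\ov H$, then $\kappa_i(f_m)\to\kappa_i(g)$. If $U_i(g)$ has odd period, then this period is $k_i$, and every chart of $U_i(g)$ is a limit of charts of $U_i(f_m)$.
\end{lemma}

\begin{proof}
Write $U=U_i(g)$, and choose charts $\phi_m$ of $U_i(f_m)$, with parameters $w_m\in\Delta_{d_i}$. They omit the continuations of three repelling periodic points of $g$, so they form a normal family.

\emph{Case 1: $U$ has even period.} Suppose that $w_m\to w\in\D$ and $\phi_m\to\phi$ along a subsequence. Then $g^{\circ k_i}\circ\phi=\phi\circ B_w$. The invariant set $\phi(\D)$ is either $\{\omega_i\}$ or a domain that contains $\omega_i$ and omits three points. In both cases it lies in $U$, so the period of $U$ divides the odd number $k_i$. This contradiction shows that $|w_m|\to1$. Hence $w_m^{d_i+1}\to-1$.

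\emph{Case 2: $U$ has odd period $k$.} We claim that every compact subset of $U$ lies, for large $m$, in the basin of an attracting point of $f_m$ of period $k$. Then $k=k_i$. Since every point of $\partial U$ is a limit of repelling periodic points of the maps $f_m$, the lemma then follows from Carath\'eodory's kernel theorem.

The claim is clear if $U$ is attracting. Otherwise, use Lemma \ref{LemPrep} at the parabolic point of $U$. The attracting direction of $U$ is real, and we may assume that it is positive, so that $u_g(0)<0$. For $f=f_m$, let $y_0<\dots<y_q=a$ be the roots of $P_f$, and write
\[
f^{\circ2k}(x)-a=(x-a)(1-\rho(x)),\qquad \rho(x)=-u_f(x)\prod_{l<q}(x-y_l).
\]
The multiplier at $a$ is real, so $-u_f(a)>0$. Thus $|\arg(-u_f(x))|\le C|x-a|$, with $C$ independent of $m$. Put $\alpha=\pi/(4q)$ and
\[
S=\{x:0<|x-a|<\delta,\ |\arg(x-a)|<\alpha\}.
\]
We first fix $\delta$ small, and then take $m$ so large that all $|y_l|<\delta/2$.

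On $\ov S\setminus\{a\}$, the number $\rho$ is small and non-zero, and $|\arg\rho|\le\pi/3$. Hence $|1-\rho|<1$ and $|\arg(1-\rho)|<\alpha/2$. If moreover $\arg(x-a)\ge\alpha/2$, then
\[
\arg\rho(x)\ge\arg(x-y_0)-C|x-a|\ge\Bigl(\frac{\sin(\alpha/2)}{2\delta}-C\Bigr)|x-a|>0,
\]
so $\arg(1-\rho)<0$. The symmetric statement holds if $\arg(x-a)\le-\alpha/2$. Therefore $f^{\circ2k}(S)\subset S$, and all orbits in $S$ converge to $a$.

Some iterate of $g^{\circ2k}$ maps a given compact subset of $U$ into the corresponding sector with vertex $0$. For large $m$, the same iterate of $f_m^{\circ2k}$ maps it into $S$. This proves the claim.
\end{proof}

To move the parameters of the charts, we use the surgery of Douady and Hubbard; compare \cite{BF,Mi2,NS}.

\begin{definition}[Deformations]
Let $W\subset\D$ be a closed disk or arc containing $w^0$. A \emph{deformation of $B_{w^0}$ over $W$} is a family of quasiconformal homeomorphisms $h_w$ of $\D$, for $w\in W$, with the following properties. We have $h_{w^0}=\mathrm{id}$; the maps and their Beltrami coefficients are continuous in $w$ for the uniform norm; and $h_w^{-1}\circ B_w\circ h_w=B_{w^0}$ outside a fixed compact subset of $\D$.
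\end{definition}

Deformations exist over every smooth closed topological disk $W\subset\inte\Delta_d$. To see this, conjugate $B_w$ so that its attracting fixed point is $0$, and call the result $\hat B_w$. Choose a round disk $V\Subset\D$ about $0$ containing all the critical values. Then $V_w=\hat B_w^{-1}(V)$ is a smooth Jordan domain containing $\ov V$. Let $h_w$ be the identity on $V$, and the continuous branch of $\hat B_w^{-1}\circ\hat B_{w^0}$ on $\partial V_{w^0}$ that is the identity for $w=w^0$. Interpolate on the annulus between, smoothly in $w$, by isotopy extension. Extend to $\D$ by repeated lifting, and undo the conjugations.

\begin{lemma}[Surgery]\label{LemSurgery}
Let $g\in\ov H$. For each $i$ such that $U_i(g)$ has odd period, choose a chart $\phi_i$, with parameter $w_i^0$, and a deformation of $B_{w_i^0}$ over a set $W_i$. Then there are a continuous map $\sigma\colon\prod W_i\to\A$ with $\sigma(w^0)=g$, and a continuous family of quasiconformal maps $\Psi_w$, such that:
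\begin{itemize}
\item $\Psi_w$ conjugates $g$ to $\sigma(w)$ outside a compact subset of these components, and carries every $U_i(g)$ to $U_i(\sigma(w))$;
\item $\Psi_w\circ\phi_i\circ h_{w_i}^{-1}$ is a chart for $\sigma(w)$ with parameter $w_i$.
\end{itemize}
\end{lemma}

\begin{proof}
On each of these components $U_i$, replace $g$ by
\[
\bigl(g^{\circ(k_i-1)}|_{g(U_i)}\bigr)^{-1}\circ\phi_i\circ h_{w_i}^{-1}\circ B_{w_i}\circ h_{w_i}\circ\phi_i^{-1}.
\]
This changes $g$ only on a compact set, and preserves the critical multiplicities. Give $U_i$ the conformal structure pulled back by $h_{w_i}\circ\phi_i^{-1}$. Spread it over the basin by the first entry maps to $U_i$, and use the standard structure elsewhere. The resulting structure is invariant, has bounded dilatation, and is continuous in $w$. Straighten it and conjugate the result into $\A$. The normalization can be chosen continuously, because $\prod W_i$ is simply connected.
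\end{proof}

\begin{lemma}[The Critical Value Map]\label{LemChi}
The charts can be chosen continuously on $H$. Their parameters define a homeomorphism $\chi\colon H\to\inte\Delta$, which extends continuously to $\ov H$. For $g\in\ov H$, the type of $U_i(g)$ depends on $\chi_i(g)$ as in Theorem \ref{ThmPoly}, and the face containing $\chi(g)$ has codimension $\nu(g)$.
\end{lemma}

\begin{proof}
Let $\tilde H$ be the space of maps in $H$ with a chart for each $i$. By Lemma \ref{LemCont}, it is a finite covering of $H$, and the parameters define a continuous map $\tilde\chi\colon\tilde H\to\inte\Delta$.

Fix a point of $\tilde H$. Lemma \ref{LemSurgery} gives a continuous section of $\tilde\chi$ through it over any large product of disks $W$. The image of $\inte W$ is open by invariance of domain, and it is closed in $\tilde\chi^{-1}(\inte W)$. Hence the sections agree as $W$ increases, and $\tilde\chi$ maps a component $\tilde H_0$ of $\tilde H$ homeomorphically onto $\inte\Delta$. The covering $\tilde H_0\to H$ has only one point over the map whose parameters all vanish. So it is a homeomorphism, and we obtain $\chi$.

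At $g\in\partial H$, the cluster set of $\chi_i$ consists of roots of $w^{d_i+1}=\kappa_i(g)$, by Lemma \ref{LemCont}. It is connected by Corollary \ref{CorModel}, so it is a single point. Thus $\chi$ extends continuously. The statement about $U_i(g)$ follows from Lemma \ref{LemBlaschke} and the definition of $\kappa_i$. Finally, a parabolic cycle accounts for $s$ sides and $(q-s)/2$ vertices, hence for codimension $q$.
\end{proof}

We fix such a choice of charts $\phi_i$ on $H$. By hyperbolicity they extend continuously to $\ov\D$, and we put
\[
x_{i,j}(f)=\phi_i\bigl(x_j(\chi_i(f))\bigr).
\]
The maps $\Psi_w$ of Lemma \ref{LemSurgery} transport these points. So they move continuously, and the touching graph does not depend on $f\in H$.

\section{Boundaries of Odd Components}\label{SecBdy}

We first need deformations along the sides.

\begin{lemma}[Deformations Along a Side]\label{LemSide}
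If $W$ is a compact arc in a side of $\Delta_d$ and $w^0\in W$, then $B_{w^0}$ has a deformation over $W$.
\end{lemma}

\begin{proof}
Consider a parabolic arc $c(t)$, $t\in\R$, of the period one component of $\mathcal M_d^*$. By \cite[Theorem 3.2 and Lemma 3.3]{MNS}, its maps have distinct critical Ecalle heights, and $c(t)$ tends to cusps as $t\to\pm\infty$. The construction there obtains all these maps from any one of them, by invariant Beltrami forms that are continuous in $t$.

The critical Ecalle height is a conformal invariant of the dynamics in the immediate basin. So Lemma \ref{LemChi} shows that $\chi\circ c$ is a continuous, injective and proper map into a side, and hence onto it. By rotational symmetry, we may assume that this is the given side.

Transport the Beltrami forms to $\D$ by the chart with parameter $w^0$, and integrate them in $\D$. With a continuous normalization, the solutions conjugate $B_{w^0}$ to $B_{\chi(c(t))}$.
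\end{proof}

\begin{theorem}[Embedding of the Closure]\label{ThmEmbed}
The map $\chi$ is a homeomorphism from $\ov H$ onto an open subset of $\Delta$, and this subset is a union of faces.
\end{theorem}

\begin{proof}
Let $g\in\partial H$, and let $F$ be the face containing $\chi(g)$. Take a compact neighborhood $W$ of $\chi(g)$ in $F$ that is a product of vertices, arcs, and disks invariant under the rotations of the $\Delta_{d_i}$. Such sets exhaust $F$. Lemmas \ref{LemSurgery} and \ref{LemSide} give a continuous map $\sigma\colon W\to\A$ with $\sigma(\chi(g))=g$.

The parabolic cycles of $\sigma(w)$ move continuously and keep their numbers of petals. So if $\sigma(w)\in\ov H$, the map $\Theta$ of $\sigma(w)$ vanishes at $\sigma(w')$ for $w'$ near $w$, and $\sigma(w')\in\ov H$ by Corollary \ref{CorModel}. Since $W$ is connected, $\sigma(W)\subset\ov H$.

The numbers $\chi_i(\sigma(w))$ and $w_i$ have the same $(d_i+1)$-th power. Their ratio is therefore constant on the connected set $\{w_i\ne0\}$, and it is $1$ unless $\chi_i(g)=0$. Thus $\chi\circ\sigma$ is a bijection of $W$. It follows that $F\subset\chi(\ov H)$.

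By Corollary \ref{CorModel} and Lemma \ref{LemChi}, the set $\chi^{-1}(F)$ coincides near $g$ with $\{\Theta=0\}$. This is a manifold of dimension $2n-\nu(g)=\dim F$. By invariance of domain, $\sigma(W)$ contains a neighborhood of $g$ in it. Hence $g$ is isolated in its fiber under $\chi$.

Let $X$ be a small compact neighborhood of $g$ in $\ov H$ containing no other point of this fiber. Choose an open neighborhood $V$ of $\chi(g)$ in $\Delta$ that misses the image of the frontier of $X$ in $\ov H$, and such that $V^\circ=V\cap\inte\Delta$ is connected. By Lemma \ref{LemChi}, $\chi^{-1}(V^\circ)$ is connected. It meets $X$ and misses its frontier, so it lies in $X$. Taking closures, we get $\chi^{-1}(V)\subset X$ and $V\subset\chi(X)$. So the fiber is $\{g\}$, and $\chi$ is open at $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPoly}]
The set $\chi(\ov H)$ is open in $\Delta$ by Theorem \ref{ThmEmbed}, and compact by Corollary \ref{CorCompact}. So it is all of $\Delta$. The dynamical statements were proved in Lemmas \ref{LemCount} and \ref{LemChi}.
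\end{proof}

Next, we find out which periodic points collide on a given face.

\begin{lemma}[Collision on a Side]\label{LemCollide}
If $f_m\in H$ converges to $g$ with $\chi_i(g)\in E_j$, then the spherical distance from $a_i(f_m)$ to $x_{i,j}(f_m)$ tends to $0$.
\end{lemma}

\begin{proof}
Let $w=\chi_i(f_m)$, so that $\lambda_j(w)\to1$. Let $z$ be a point of the geodesic ray $\ell_m$ from the attracting fixed point of $B_w$ to $x_j(w)$. Pass to the upper half-plane, sending $z$ to $i$ and $x_j(w)$ to $\infty$, and let $y$ correspond to $B_w(z)$. Julia's Lemma gives $\im y\ge1/\lambda_j$. The Schwarz Lemma at the attracting fixed point gives $|y-i/2|\le1/2$. So the hyperbolic distance from $z$ to $B_w(z)$ tends to $0$, uniformly on $\ell_m$.

The charts omit three uniformly separated points, so they are uniformly Lipschitz from the hyperbolic to the spherical metric. The image of $\ov{\ell_m}$ is a curve from $a_i(f_m)$ to $x_{i,j}(f_m)$. Any Hausdorff limit of these curves is thus a connected set of fixed points of $g^{\circ k_i}$, and so it is a single point.
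\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLocal}]
The coordinates are given by Theorem \ref{ThmTrans} and Corollary \ref{CorModel}.

Near $g$, the subset of $\ov H$ where exactly one gap vanishes has $\nu(g)$ connected pieces, one for each gap. The map $\chi$ sends each piece into a face of codimension one whose closure contains $F$. These faces correspond to the labels of $\Gamma_F$, and there are $\codim F=\nu(g)$ of them. Each is reached, since $\chi$ is open. So the gaps are in bijection with the labels.

Let $g'$ lie in the piece with label $(i,j)$. It has one parabolic cycle, with one petal at each point. As $f\in H$ tends to $g'$, the distinct fixed points $a_i(f)$ and $x_{i,j}(f)$ of $f^{\circ2k_i}$ collide, by Lemma \ref{LemCollide}. So they are the images, under an iterate of $f$, of the two roots bounding the vanishing gap. All these periodic points are simple and continuous on the connected part of $H$ near $g$, so this relation holds throughout that part.

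Thus the edges of $\Gamma_F$ join exactly the pairs of consecutive points born from the parabolic points of $g$. A point with $q$ petals gives a path of length $q$.

It remains to realize every $\Pi_q$. By \cite{Ge}, for every $n$ there is an anti-polynomial of degree $n+1$ with $n$ distinct fixed finite critical points. It belongs, after normalization, to an odd component with all $d_i=2$ and all $k_i=1$. Any two sides of $\Delta_2$ are adjacent. So every set of edges with at most two edges at each $a_i$ is a graph $\Gamma_F$, and is a disjoint union of paths by Theorem \ref{ThmPoly} and the above. Hence $\Gamma$ is a forest with valences at most $3$.

This forest has $3n$ edges, and at most $3n+1$ vertices, since that is the maximal number of finite fixed points \cite{KS}. So it is a tree. For large $n$ it contains a path of length $q$, and this path is a graph $\Gamma_F$.
\end{proof}

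\begin{proof}[Proof of Corollary \ref{CorMulti}]
For $n=1$, the local model is $\Pi_1\times\R$ along the sides and $\Pi_2$ at the $d+1$ vertices. This is the first statement.

Let $c(t)$ be the critical Ecalle height parametrization of an arc. By \cite[\S3]{Mu}, the map $t\mapsto(\ov{c(t)},c(t))$ extends to an injective holomorphic map from the strip $|\im t|<1/4$ to $\C^2$. Near a point of the arc, write $\Theta(c)=\theta(\bar c,c)$, where $\theta$ is holomorphic. Then $d\theta\ne0$ by Theorem \ref{ThmTrans}. By the Identity Theorem, the extended map takes its values locally in the smooth curve $\{\theta=0\}$. An injective holomorphic map between Riemann surfaces has no critical points, so $c'(t)\ne0$.
\end{proof}

\section{Realization of Faces for Anti-Rational Maps}\label{SecRat}

By Theorem \ref{ThmLocal}, a face $F$ can occur only if $\Gamma_F$ is a forest. We now prove the converse.

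Let $R$ be a hyperbolic rational map without superattracting cycles. Its quotient space consists of one torus for each attracting cycle: the quotient of the basin, minus the grand orbit of the cycle, by the dynamics. Consider finitely many annuli in these tori, bounded by Jordan curves and with disjoint closures, whose core curves lift to arcs. We call the components of their preimages \emph{bands}. The system is \emph{non-separating} if no finite union of closures of bands separates the Julia set. We need the following special case of \cite[Theorem 1.7]{CT}.

\begin{theorem}[Cui--Tan]\label{ThmCT}
The quasiconformal deformations of $R$ whose Beltrami forms are supported on the bands of a fixed non-separating system lie in a compact subset of the moduli space of rational maps.
\end{theorem}

\begin{lemma}[Invariant Bands]\label{LemBands}
Let $v$ be a vertex of $\Delta_d$, and let $B=B_{v/2}$, with attracting fixed point $a$. There are a holomorphic map $K\colon\D\to\C$, locally univalent at $a$, and $\mu\in(0,1)$ with $K\circ B=-\mu\ov K$. The local inverse of $K$ at $a$ extends univalently to the sectors $|\arg K\mp\pi/2|<\pi/4$. Their images $Y^\pm$ are $B$-invariant Jordan domains. The closures of $Y^\pm$ avoid the critical orbit and meet each other only at $a$. Each meets the circle at one point, and these are the points $x_j$ of the two sides ending at $v$.
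\end{lemma}

\begin{proof}
In the coordinate $z=vy$, the map $B$ becomes $b(\bar y)$, where
\[
b(y)=\frac{1-2y^d}{2-y^d}.
\]
The map $b$ sends $[0,1/2]$ into itself and is strictly decreasing there. So the fixed point lies in $(0,1/2)$, its multiplier is a negative number $-\mu$, and the critical orbit is real and never hits it. Let $K$ be the Koenigs function of $b$, with derivative $1$ at the fixed point.

The function $K$ is real on the real diameter, and so on its preimage $\{y^d\in\R\}$ and on the critical orbit. By the functional equation, its local inverse therefore extends univalently to the upper and lower half-planes. The images lie in the sectors $0<\pm\arg y<\pi/d$, and $B$ maps each of them bijectively onto itself.

As $K\to\infty$ in $\ov{Y^\pm}\cap\D$, the points tend to the circle, and $B$ moves them a bounded hyperbolic distance. So their limit set is a connected set of fixed points, that is, a single fixed point. Since $\pi/d<2\pi/(d+1)$, the two limits lie in the two arcs $I_j$ adjacent to $v$.
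\end{proof}

\begin{lemma}[Forests Are Realized]\label{LemForest}
If $\Gamma_F$ is a forest, then $F\subset\chi(\ov H)$.
\end{lemma}

\begin{proof}
Choose a vertex $(v_1,\dots,v_n)$ of $\Delta$ in $\ov F$, and let
\[
f=\chi^{-1}(v_1/2,\dots,v_n/2).
\]
For each label $(i,j)$ of $\Gamma_F$, take the domain of Lemma \ref{LemBands} that ends at $x_j$. Transport it to $U_i(f)$ by the chart, and around the cycle by $f$. Since $k_i$ is odd, these domains are the periodic bands of a system of annuli for $R=f^{\circ2}$.

\emph{Step 1: the system is non-separating.} The union $T$ of the closed periodic bands is obtained from $\Gamma_F$ by thickening each edge to a closed disk, and two of these disks meet only at a common vertex. So the components of $T$ are full continua. They contain no critical value of any iterate of $f$. Hence each component of $R^{-m}(T)$ is a homeomorphic copy of a component of $T$. Any finite union of closed bands lies in some $R^{-m}(T)$. It is therefore a thickened forest, and its complement is connected.

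\emph{Step 2: a convergent deformation.} On the periodic bands in $U_i(f)$, use the coordinate $\tau=\log K$. There, $f^{\circ k_i}$ has the form $\tau\mapsto\bar\tau+\mathrm{const}$. So it preserves the Beltrami form $-t\,d\bar\tau/d\tau$, where $0\le t<1$. Spread this form over all the bands by $f$, extend it by zero, and straighten it. We obtain a path $f_t$ in $H$.

By Theorem \ref{ThmCT}, there are $t_m\to1$ and M\"obius conjugates $g_m$ of $f_{t_m}$ such that $g_m^{\circ2}$ converges to a rational map $R_\infty$ of degree $D^2$. Along a subsequence, $g_m$ converges locally uniformly outside a finite set to a possibly constant anti-rational map $g_\infty$.

Take two distinct repelling periodic points of $R_\infty$ outside this finite set. The map $g_m$ sends their continuations to distinct periodic points of $g_m^{\circ 2}$, with the same periods and with complex conjugate multipliers. The limits of these images are repelling, hence simple, hence distinct. So $g_\infty$ is not constant. It follows that $g_\infty^{\circ2}=R_\infty$, and that $g_\infty$ has degree $D$. By Corollary \ref{CorCompact}, we may assume that $f_{t_m}\to g\in\ov H$.

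\emph{Step 3: the position of the limit.} Fix a label $(i,j)$ of $\Gamma_F$, and let $w=\chi_i(f_t)$. In the chart, the deformed band ends at $x_j(w)$, by continuity in $t$. Its quotient by $B_w^{\circ2}$ is an annulus whose modulus is a constant multiple of $(1+t)/(1-t)$. This annulus is essentially embedded in the quotient of a half-neighborhood of $x_j(w)$, which has modulus $\pi/\log\lambda_j^2$.

Hence $\lambda_j\to1$ as $t\to1$, and \eqref{EqHypo} gives $\chi_i(g)\in\ov{E_j}$. As this holds for all labels of $\Gamma_F$, we have $\chi(g)\in\ov F$. By Theorem \ref{ThmEmbed}, the open set $\chi(\ov H)$ meets $F$, and so it contains $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRat}]
By Theorem \ref{ThmEmbed}, $\chi$ is a homeomorphism onto a union of faces. Theorem \ref{ThmLocal} and Lemma \ref{LemForest} identify these faces, and Lemmas \ref{LemCount} and \ref{LemChi} describe the dynamics. If $\chi(f_m)$ converges to a point of another face, then no subsequence of $(f_m)$ converges in $\A$. By Corollary \ref{CorCompact}, none converges in moduli space.
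\end{proof}

\begin{remark}
In particular, an odd component is relatively compact in moduli space if and only if $\Gamma_F$ is a forest for every vertex $F$ of $\Delta$. In that case, its closure in $\A$ is a closed ball of dimension $2n$.
\end{remark}

\begin{thebibliography}{BMMS}

\bibitem[BMMS]{BMMS} K.~Bogdanov, K.~Mamayusupov, S.~Mukherjee and D.~Schleicher, \emph{Antiholomorphic perturbations of Weierstrass Zeta functions and Green's function on tori}, arXiv:1612.01244.

\bibitem[BF]{BF} B.~Branner and N.~Fagella, \emph{Quasiconformal Surgery in Holomorphic Dynamics}, Cambridge University Press, 2014.

\bibitem[CFY]{CFY} C.~Cao, A.~Fletcher and Z.~Ye, \emph{Epicycloids and Blaschke products}, arXiv:1504.06539.

\bibitem[CT]{CT} G.~Cui and L.~Tan, \emph{Hyperbolic-parabolic deformations of rational maps}, Sci. China Math. \textbf{61} (2018); numbering as in arXiv:1501.01385.

\bibitem[Ep]{Ep} A.~Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, Stony Brook IMS preprint, 1999.

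\bibitem[Ge]{Ge} L.~Geyer, \emph{Sharp bounds for the valence of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{136} (2008); arXiv:math/0510539.

\bibitem[IM]{IM} H.~Inou and S.~Mukherjee, \emph{Discontinuity of straightening in anti-holomorphic dynamics: I}, arXiv:1605.08061.

\bibitem[KS]{KS} D.~Khavinson and G.~\'Swi\c{a}tek, \emph{On the number of zeros of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{131} (2003), 409--414.

\bibitem[Le]{Le} G.~Levin, \emph{Multipliers of periodic orbits in spaces of rational maps}, arXiv:0809.0379.

\bibitem[LSvS]{LSvS} G.~Levin, W.~Shen and S.~van Strien, \emph{Transversality in the setting of hyperbolic and parabolic maps}, arXiv:1901.09941.

\bibitem[LLM]{LLM} R.~Lodge, Y.~Luo and S.~Mukherjee, \emph{On deformation space analogies between Kleinian reflection groups and antiholomorphic rational maps}, arXiv:2202.03550.

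\bibitem[LM]{LM} R.~Lodge and S.~Mukherjee, \emph{Invisible tricorns in real slices of rational maps}, arXiv:1710.05071.

\bibitem[Mi1]{Mi1} J.~Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton University Press, 2006.

\bibitem[Mi2]{Mi2} J.~Milnor, \emph{Hyperbolic components} (with an appendix by A.~Poirier), Contemp. Math. \textbf{573} (2012).

\bibitem[Mu]{Mu} S.~Mukherjee, \emph{Parabolic arcs of the multicorns: real-analyticity of Hausdorff dimension, and singularities of $\mathrm{Per}_n(1)$ curves}, arXiv:1410.1180.

\bibitem[MNS]{MNS} S.~Mukherjee, S.~Nakane and D.~Schleicher, \emph{On multicorns and unicorns II: bifurcations in spaces of antiholomorphic polynomials}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1404.5031.

\bibitem[NS]{NS} S.~Nakane and D.~Schleicher, \emph{On multicorns and unicorns I: antiholomorphic dynamics, hyperbolic components and real cubic polynomials}, Internat. J. Bifur. Chaos \textbf{13} (2003).

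\bibitem[Ro]{Ro} C.~Rousseau, \emph{Generic unfolding of an antiholomorphic parabolic point of codimension $k$}, arXiv:2301.11684.

\bibitem[Ta]{Ta} L.~Tan, \emph{On pinching deformations of rational maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\end{thebibliography}

\end{document}
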